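# Extension of coherent $K$-sheaves by holomorphic induction

Claude

*Autonomous unpublished manuscript*

Consider a reduced Stein space $X$ on which a compact Lie group $K$ acts by holomorphic automorphisms, and write $G=K^{\mathbb C}$. Heinzner [H] constructed a quotient $X/\!/K$ and a Stein space $X^c\supset X$ on which all of $G$ acts. Hausen and Heinzner [H-H] carried this over to spaces with nilpotent elements. Their main result says that every continuous coherent $K$-sheaf $\mathcal S$ on $X$ is the restriction of a unique holomorphic $G$-sheaf on $X^c$.

Their proof, the only one known to me, is local over the quotient. It presents $\mathcal S$ by sheaves of the form $\mathcal O\otimes V$, extends the presentations and glues. The non-reduced space $X^c$ has to be built beforehand, by embedding pieces of $X$ equivariantly into reduced Stein spaces and extending their ideals.

Here the extension is given by one formula. Let $K$ act diagonally on $G\times X$, and put $p(g,x)=x$ and $q(g,x)=g^{-1}x$. Then

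$$\mathcal S^c=(q_*p^*\mathcal S)^K .$$

The right hand side involves only the topological $G$-space underlying $X^c$, which is known from the reduced case, and it is visibly a $G$-sheaf. The main point is that restriction to $\{e\}\times X$ identifies $\mathcal S^c|X$ with $\mathcal S$. Injectivity comes from the identity theorem and surjectivity from the Peter–Weyl theorem. As the translates of $X$ cover $X^c$, coherence is then automatic. For $\mathcal S=\mathcal O_X$ the same formula produces the non-reduced space $X^c$ itself.

This argument is carried out in Section 3. For completeness we also give short proofs of the two theorems of [H-H] on quotients, which our proof of the main theorem does not need. We use no equivariant resolutions or embeddings, no Stein neighborhood theorem, no finiteness theorem for covariants, and no gluing of sheaves or of non-reduced spaces. As in [H-H], Heinzner's theorem on reduced spaces is taken as known. Everything else we quote is textbook material.

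Several ideas are borrowed. Viewing a globalization as a quotient of $G\times X$ goes back to Palais [P]; for reduced complex spaces and bundles on them see [H] and Heinzner–Iannuzzi [H-I]. Our formula is the sheaf version of an induced representation, and uniqueness is Frobenius reciprocity. The use of $K$-finite sections, orbit convexity and minimal invariant analytic sets is taken from [H] and [H-H]. Section 4 adapts Hilbert's finiteness argument [Hi].

## 1. Formulation of the results

Complex spaces are Hausdorff, have countable topology and need not be reduced. We write $\operatorname{red}(X)$ for the reduction of $X$ and $\mathcal N_X$ for the nilradical of $\mathcal O_X$. Throughout, $K$ is a compact Lie group with Lie algebra $\mathfrak k$, and $G=K^{\mathbb C}=K\exp(i\mathfrak k)$.

Suppose a Lie group $H$ acts continuously on $X$ by automorphisms. An *$H$-sheaf* is an $\mathcal O_X$-module $\mathcal S$ with an action of $H$ by maps $\mathcal S(U)\to\mathcal S(hU)$, compatible with restrictions and with the module structure. A coherent $H$-sheaf is *continuous* if the map

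$$N\times\mathcal S(U_1)\to\mathcal S(U_2),\qquad (h,s)\mapsto (h\cdot s)|U_2 \tag{1}$$

is continuous for the canonical Fréchet topologies, whenever $N\subset H$ and $U_1,U_2\subset X$ are open with $U_2\subset hU_1$ for all $h\in N$. It is *holomorphic* if $H$ is a complex Lie group and these maps are holomorphic. We call $X$ a *complex* (resp. *holomorphic*) *$H$-space* if $\mathcal O_X$ is continuous (resp. holomorphic). Equivariance of a holomorphic map includes equivariance of its comorphism.

Let $X$ be a complex $K$-space. A *semistable quotient* of $X$ is a surjective invariant holomorphic map $\pi\colon X\to X/\!/K$ such that $\mathcal O_{X/\!/K}=(\pi_*\mathcal O_X)^K$ and $\pi$ is a *Stein map*, that is, preimages of Stein open sets are Stein.

A *complexification* of $X$ is a holomorphic $G$-space $X^c$ containing $X$ as an open $K$-subspace, such that every $K$-equivariant holomorphic map from $X$ to a holomorphic $G$-space has a unique $G$-equivariant holomorphic extension to $X^c$. This determines $X^c$ up to a unique isomorphism.

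The following four theorems are the results of [H-H], and the last is the main one. For holomorphic $G$-sheaves the first is due to Roberts [R].

**Coherence Theorem.** *If $\pi\colon X\to X/\!/K$ is a semistable quotient, then $(\pi_*\mathcal S)^K$ is coherent for every continuous coherent $K$-sheaf $\mathcal S$ on $X$.*

**Quotient Theorem.** *The space $X$ has a semistable quotient $\pi$ if and only if $\operatorname{red}(X)$ has one. In that case $\operatorname{red}(\pi)$ is a semistable quotient of $\operatorname{red}(X)$.*

**Complexification Theorem.** *A complex $K$-space $X$ with a semistable quotient $\pi$ has a complexification $X^c$. One has $\operatorname{red}(X^c)=\operatorname{red}(X)^c$, and the extension $\pi^c\colon X^c\to X/\!/K$ is again a semistable quotient.*

**Extension Theorem.** *Let $X$ have a semistable quotient. Every continuous coherent $K$-sheaf $\mathcal S$ on $X$ is the restriction of a holomorphic coherent $G$-sheaf $\mathcal S^c$ on $X^c$, which is unique up to $G$-equivariant isomorphism. Moreover, restriction to $X$ is an equivalence between these two categories of sheaves.*

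By the Quotient Theorem and Heinzner's Theorem below, the hypothesis holds for every Stein $K$-space, reduced or not. Since the translates of $X$ cover $X^c$, the sheaf $\mathcal S^c$ is locally free if $\mathcal S$ is. Thus holomorphic $K$-vector bundles on $X$ extend to holomorphic $G$-vector bundles on $X^c$.

## 2. Averaging and the reduced case

Besides Cartan's Theorem B and the basic properties of coherent sheaves ([G-R1], [G-R2]), we use four standard facts.

**(A)** For the canonical topologies, restrictions, homomorphisms, pull-backs and the maps $\mathcal S(U)\to\mathcal S_x/\mathfrak m_x^n\mathcal S_x$ are continuous. The sections of a coherent subsheaf form a closed subspace. For an open cover $(U_i)$ of $U$, the map $\mathcal S(U)\to\prod\mathcal S(U_i)$ is a closed embedding. See [G-R1], Chapter V, §6.

**(B)** A complex space is Stein if and only if its reduction is Stein ([G-R1], Chapter V).

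**(C)** *Identity theorem.* Let $N\subset G$ be open, connected and meet $K$. A holomorphic map from $N$ to a Fréchet space that vanishes on $N\cap K$ is zero, and an analytic subset of $N$ that contains $N\cap K$ equals $N$. This holds because $K$ is totally real of maximal dimension in $G$.

**(D)** *Künneth formula* ([K]; [D], Chapter IX). Let $\mathcal S$ be coherent on $X$ and let $p\colon G\times X\to X$ be the projection. For open sets $N\subset G$ and $U\subset X$, restriction to the slices $\{g\}\times U$ identifies $(p^*\mathcal S)(N\times U)$ with the space of holomorphic maps $N\to\mathcal S(U)$.

By (D), if $X'$ is a holomorphic $G$-space, then the action map $G\times\operatorname{red}(X')\to\operatorname{red}(X')$ is holomorphic.

Now let $\mathcal S$ be a continuous coherent $K$-sheaf on a complex $K$-space $X$. For a $K$-stable open set $U$, the Fréchet space $\mathcal S(U)$ is a continuous representation of $K$. So each section $s$ has an invariant *average* $\bar s=\int_K k\cdot s\,dk$. A section is *$K$-finite* if its translates span a finite dimensional space. By the Peter–Weyl theorem these sections are dense in $\mathcal S(U)$ ([HC], Lemma 5).

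**Lemma 1.** *Let $U\subset X$ be a $K$-stable Stein open set.*

i) *If $\beta\colon\mathcal S\to\mathcal S''$ is a surjective homomorphism of coherent $K$-sheaves, then $\mathcal S(U)^K\to\mathcal S''(U)^K$ is surjective.*

ii) *For $x\in U$, the stalk $\mathcal S_x$ is generated by germs of $K$-finite elements of $\mathcal S(U)$, and the maximal ideal $\mathfrak m_x$ by germs of $K$-finite elements of $\mathcal O_X(U)$.*

*Proof.* i) Lift an invariant section by Theorem B and average the lift.

ii) The maps $\mathcal S(U)\to\mathcal S_x/\mathfrak m_x\mathcal S_x$ and $\mathcal O_X(U)\to\mathcal O_{X,x}/\mathfrak m_x^2$ are continuous surjections onto finite dimensional spaces. They remain surjective on dense subspaces, and Nakayama's lemma applies. $\square$

**Lemma 2.** *If $\pi\colon X\to Y$ is a semistable quotient, then so is $\operatorname{red}(\pi)$.*

*Proof.* A function lies in the nilradical if and only if all its values vanish. As $\pi$ is onto, this gives $(\pi_*\mathcal N_X)^K=\mathcal N_Y$. By Lemma 1 i), we get $(\pi_*\mathcal O_{\operatorname{red}(X)})^K=\mathcal O_Y/\mathcal N_Y$. By (B), $\operatorname{red}(\pi)$ is a Stein map. $\square$

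A $K$-stable subset $U$ of a $G$-space is *orbit convex* if, for $x\in U$ and $\xi\in i\mathfrak k$, the condition $\exp(\xi)x\in U$ implies $\exp(t\xi)x\in U$ for all $t\in[0,1]$.

**Heinzner's Theorem** ([H], 3.2, 3.3, 6.5, 6.6). *The following holds in the category of reduced complex spaces.*

a) *A Stein $K$-space $U$ has a semistable quotient, and $U/\!/K$ is Stein.*

b) *A Stein $K$-space $U$ has a Stein complexification $U^c=G\cdot U$, in which $U$ is orbit convex.*

c) *If $U$ is an orbit convex open subset of a holomorphic $G$-space, then $G\cdot U$ is a complexification of $U$.*

For Stein spaces the next lemma is just part b).

**Lemma 3.** *Let $\pi\colon X\to Y$ be a semistable quotient. Then $\operatorname{red}(X)$ is an orbit convex open subspace of a reduced holomorphic $G$-space $Z=G\cdot X$, and $\operatorname{red}(\pi)$ extends to a $G$-invariant Stein map $\pi_Z\colon Z\to\operatorname{red}(Y)$.*

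*Proof.* By Lemma 2 we may suppose that $X$ and $Y$ are reduced. For a Stein open set $Q\subset Y$, let $Z_Q$ be the complexification of $U_Q=\pi^{-1}(Q)$, and let $\pi_Q\colon Z_Q\to Q$ be the invariant extension of $\pi$.

If $Q'\subset Q$ is Stein and open, then $U_{Q'}=U_Q\cap\pi_Q^{-1}(Q')$ is orbit convex and $G\cdot U_{Q'}=\pi_Q^{-1}(Q')$. By c), there is a unique $G$-isomorphism $Z_{Q'}\cong\pi_Q^{-1}(Q')$ that is the identity on $U_{Q'}$.

Intersections of two Stein open sets are Stein. So the $Z_Q$ glue to a $G$-space $Z$ over $Y$ with $\pi_Z^{-1}(Q)=Z_Q$. It is Hausdorff with countable topology, because $Y$ and the $Z_Q$ are. The remaining assertions hold in each $Z_Q$ by b). $\square$

## 3. Induced sheaves

In this section $X$ has a semistable quotient $\pi\colon X\to Y$, and $Z$ is as in Lemma 3. As a topological space, $X$ is an open subset of $Z$. Let $K$ act on $G\times X$ by $k\cdot(g,x)=(kg,kx)$. The map

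$$q\colon G\times X\to Z,\qquad q(g,x)=g^{-1}x,$$

is continuous, open, surjective and $K$-invariant. For $W\subset Z$ we have $q^{-1}(W)=\{(g,x);\ x\in X\cap gW\}$.

**Fiber Lemma.** *Let $W\subset Z$ be open. Every $K$-stable analytic subset $A$ of $q^{-1}(W)$ is a union of fibers of $q$. In particular, $K$-invariant holomorphic maps on $\operatorname{red}(q^{-1}(W))$ are constant on these fibers.*

*Proof.* Let $(g_0,x)\in A$. The fiber through this point consists of the points $(gg_0,gx)$, where $g$ runs through the open set $N=\{g\in G;\ gx\in X\}$. Those $g$ with $(gg_0,gx)\in A$ form an analytic subset of $N$ that contains $K$.

By orbit convexity, each $g=k\exp(\xi)\in N$, where $k\in K$ and $\xi\in i\mathfrak k$, is joined to $k$ within $N$ by the path $k\exp(t\xi)$. So every component of $N$ meets $K$. By (C), the analytic subset is all of $N$. The last assertion follows by taking level sets for $A$. $\square$

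For a continuous coherent $K$-sheaf $\mathcal S$ on $X$, define a sheaf on $Z$ by

$$\mathcal S^c(W):=(p^*\mathcal S)\big(q^{-1}(W)\big)^K .$$

By (D), an element $\sigma\in\mathcal S^c(W)$ is a family of sections

$$\sigma(g)\in\mathcal S(X\cap gW),\qquad\text{with}\quad\sigma(kg)=k\cdot\sigma(g)\quad(g\in G,\ k\in K), \tag{2}$$

that is *holomorphic*: the map $N\to\mathcal S(U)$, $g\mapsto\sigma(g)|U$, is holomorphic whenever $N\times U\subset q^{-1}(W)$ is open. It suffices to check this near each point of $q^{-1}(W)$.

The sheaf $\mathcal O^c:=(\mathcal O_X)^c$ is a sheaf of $\mathbb C$-algebras, and $\mathcal S^c$ is an $\mathcal O^c$-module. The group $G$ acts on both, compatibly with these structures, by

$$\mathcal S^c(W)\to\mathcal S^c(hW),\qquad (h\cdot\sigma)(g):=\sigma(gh).$$

For $W\subset X$ put $\varepsilon(\sigma):=\sigma(e)\in\mathcal S(W)$. This respects products, and it is $K$-equivariant by (2).

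**Evaluation Lemma.** *The map $\varepsilon\colon\mathcal S^c|X\to\mathcal S$ is an isomorphism.*

*Proof.* *Injectivity.* Let $W\subset X$ be open and let $\sigma\in\mathcal S^c(W)$ satisfy $\sigma(e)=0$. Then $\sigma(k)=0$ for all $k\in K$. Given $w\in W$, choose an open neighborhood $N\times U\subset q^{-1}(W)$ of $(e,w)$ with $N$ connected. By (C), $\sigma$ vanishes on $N\times U$.

The support of $\sigma$ is a $K$-stable analytic subset of $q^{-1}(W)$, since $\sigma$ is an invariant section of the coherent sheaf $p^*\mathcal S$. It misses the point $(e,w)$ of the fiber $q^{-1}(w)$. By the Fiber Lemma it misses the whole fiber. Hence $\sigma=0$.

*Surjectivity.* Fix $x\in X$ and let $U=\pi^{-1}(Q)$, where $Q$ is a Stein open neighborhood of $\pi(x)$. As $\pi_Z$ is $G$-invariant, $q^{-1}(U)\subset G\times U$.

Let $s\in\mathcal S(U)$ be $K$-finite. The representation of $K$ on the span of its translates extends to a holomorphic representation of $G$. The orbit map $g\mapsto g\cdot s$ is then a holomorphic family satisfying (2). It defines a section $\tilde s\in\mathcal S^c(U)$ with $\varepsilon(\tilde s)=s$.

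Consider first $\mathcal S=\mathcal O_X$. By Lemma 1 ii) there are $K$-finite functions $f_1,\dots,f_n$ on $U$ whose germs generate $\mathfrak m_x$. Then $f=(f_1,\dots,f_n)$ is an immersion at $x$. So every germ in $\mathcal O_{X,x}$ has the form $u\circ f$, with $u$ holomorphic on an open neighborhood $D$ of $0\in\mathbb C^n$. Put $W=f^{-1}(D)$.

The map $\tilde f=(\tilde f_1,\dots,\tilde f_n)\colon q^{-1}(U)\to\mathbb C^n$ is $K$-invariant. By the Fiber Lemma it takes on $q^{-1}(w)$ the constant value $\tilde f(e,w)=f(w)$. Thus it maps $q^{-1}(W)$ into $D$. Therefore $u\circ\tilde f\in\mathcal O^c(W)$ is defined, and $\varepsilon(u\circ\tilde f)=u\circ f$.

For general $\mathcal S$, it now follows that the image of $\varepsilon$ in $\mathcal S_x$ is an $\mathcal O_{X,x}$-submodule. It contains the germs of all $K$-finite elements of $\mathcal S(U)$. By Lemma 1 ii) it equals $\mathcal S_x$. $\square$

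From now on we identify $\mathcal S^c|X$ with $\mathcal S$ by means of $\varepsilon$.

**Proposition.** *The ringed space $X^c:=(Z,\mathcal O^c)$ is a holomorphic $G$-space with reduction $Z$, and it contains $X$ as an open $K$-subspace. The sheaf $\mathcal S^c$ is a holomorphic coherent $G$-sheaf on $X^c$.*

*Proof.* Over $X$, the pair $(\mathcal O^c,\mathcal S^c)$ is $(\mathcal O_X,\mathcal S)$. The group $G$ acts on this pair, and the translates of $X$ cover $Z$. So $X^c$ is a complex space and $\mathcal S^c$ is coherent. The two reduced structures $\operatorname{red}(X^c)$ and $Z$ are $G$-invariant and agree on $X$, so they are equal.

It remains to show that the maps (1) are holomorphic for $\mathcal S^c$; this includes the case of $\mathcal O^c$. Apply (A) to the cover of an open set $W$ by the sets $W\cap h^{-1}X$, and translate each of them into $X$. We find that

$$\mathcal S^c(W)\to\prod_{h\in G}\mathcal S(X\cap hW),\qquad\sigma\mapsto\big(\varepsilon(h\cdot\sigma|X\cap hW)\big)_h=(\sigma(h))_h,$$

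is a closed embedding.

Now suppose $W_2\subset gW_1$ for all $g$ in an open set $N$, and let $\sigma\in\mathcal S^c(W_1)$. The $h$-th component of $(g\cdot\sigma)|W_2$ is $\sigma(hg)|X\cap hW_2$. This is holomorphic in $g\in N$, because $hN\times(X\cap hW_2)\subset q^{-1}(W_1)$. So the map (1) is holomorphic in $g$, and it is continuous and linear in $\sigma$. By the Banach–Steinhaus theorem it is jointly continuous, hence holomorphic. $\square$

## 4. Invariant sections

This section is needed only for the Coherence and Quotient Theorems. Let $\pi\colon X\to Y$ be a semistable quotient with $Y$ Stein, so that $X$ is Stein as well.

Note that $K$-stable coherent subsheaves of a continuous coherent $K$-sheaf are continuous, by (A). The same holds for the corresponding quotient sheaves. Indeed, continuity of (1) can be tested locally, hence for Stein $U_1$, and there the quotient map on sections is surjective and open.

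**Support Lemma.** *Each fiber $\pi^{-1}(y)$ contains a point $x$ with the following property. If $A\subset X$ is a $K$-stable analytic set with $x\notin A$, then $A\cap\pi^{-1}(Q)=\emptyset$ for some neighborhood $Q$ of $y$.*

*Proof.* Choose a non-empty $K$-stable analytic set $B\subset\pi^{-1}(y)$ of minimal dimension. We may assume that $K$ permutes its irreducible components transitively. A proper $K$-stable analytic subset of $B$ then has smaller dimension, so it is empty.

Take any $x\in B$. If $x\notin A$, it follows that $A\cap B=\emptyset$. Theorem B and averaging give $f\in\mathcal O_X(X)^K=\mathcal O_Y(Y)$ with value $0$ on $A$ and value $1$ on $B$. Put $Q=\{f\ne0\}$. $\square$

**Finiteness Lemma.** *Let $\mathcal S$ be a continuous coherent $K$-sheaf on $X$. Near each $y\in Y$, the sheaf $(\pi_*\mathcal S)^K$ is generated by finitely many elements of $\mathcal S(X)^K$.*

*Proof.* Let $\mathcal S'\subset\mathcal S$ be the $\mathcal O_X$-submodule generated by $\mathcal S(X)^K$. It is $K$-stable. Being generated by global sections, it is coherent, by the Noether property of coherent sheaves ([G-R2], Chapter 5).

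We claim that $(\pi_*\mathcal S')^K=(\pi_*\mathcal S)^K$. Let $t$ be an invariant section of $\mathcal S$ over $U=\pi^{-1}(Q)$. Let $a\in U$, and let $\mathcal I$ be the ideal sheaf of the fiber of $\pi$ through $a$. The sheaf $\mathcal S/\mathcal I^n\mathcal S$ is supported on this fiber, so $t$ defines a global section of it. By Theorem B there is an $s\in\mathcal S(X)$ with $s|U-t\in(\mathcal I^n\mathcal S)(U)$.

The space $(\mathcal I^n\mathcal S)(U)$ is closed and $K$-stable, so it also contains the average $\bar s|U-t$. Hence $t_a\in\mathcal S'_a+\mathfrak m_a^n\mathcal S_a$ for all $n$. Krull's intersection theorem gives $t_a\in\mathcal S'_a$, which proves the claim.

Now take $x\in\pi^{-1}(y)$ as in the Support Lemma, and choose $s_1,\dots,s_r\in\mathcal S(X)^K$ generating $\mathcal S'_x$. The support of $\mathcal S'/\sum\mathcal O_Xs_i$ is analytic, $K$-stable and misses $x$. So the $s_i$ define an equivariant surjection $\mathcal O_X^r\to\mathcal S'$ over the preimage of a neighborhood of $y$. By Lemma 1 i), the induced map $\mathcal O_Y^r\to(\pi_*\mathcal S')^K$ is surjective on that neighborhood. $\square$

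## 5. Proof of the Theorems

*Proof of the Coherence Theorem.* The assertion is local on $Y=X/\!/K$. By the Finiteness Lemma we may assume that $Y$ is Stein and that invariant sections $s_1,\dots,s_r$ define a surjection $\mathcal O_Y^r\to(\pi_*\mathcal S)^K$. Its kernel is $(\pi_*\mathcal R)^K$, where $\mathcal R\subset\mathcal O_X^r$ is the sheaf of relations of the $s_i$. This kernel is locally finitely generated, by the same lemma. So $(\pi_*\mathcal S)^K$ is coherent. $\square$

*Proof of the Quotient Theorem.* One direction, and the last assertion, are Lemma 2. Conversely, let $\rho\colon\operatorname{red}(X)\to Y_0$ be a semistable quotient, and put $\mathcal B=(\rho_*\mathcal O_X)^K$. It suffices to show that $Y=(Y_0,\mathcal B)$ is a complex space with reduction $Y_0$. The natural morphism $X\to Y$ is then a semistable quotient, by (B).

This is a local question on $Y_0$. The supports of the sheaves $\mathcal N_X^m$ are analytic and $K$-stable, and any given point lies outside them for large $m$. By the Support Lemma for $\rho$, we may therefore assume $\mathcal N_X^m=0$ for some $m$. We may also assume that $Y_0$ is a closed subspace of a polydisc $D$, so that $X$ is Stein.

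By Lemma 1 i), the components of $\rho\colon\operatorname{red}(X)\to D$ lift to invariant functions on $X$. They define an invariant map $f\colon X\to D$, which makes $\mathcal B=(f_*\mathcal O_X)^K$ an $\mathcal O_D$-algebra. Filter it by the ideals $\mathcal B_j=(f_*\mathcal N_X^j)^K$. By Lemma 1 i),

$$\mathcal B_j/\mathcal B_{j+1}=\big(\rho_*(\mathcal N_X^j/\mathcal N_X^{j+1})\big)^K .$$

These sheaves are coherent, by the Coherence Theorem for $\operatorname{red}(X)$. Since $\mathcal B_m=0$, the algebra $\mathcal B$ is a coherent $\mathcal O_D$-module.

Every such algebra has the form $\nu_*\mathcal O_{Y'}$ for a finite holomorphic map $\nu\colon Y'\to D$, its analytic spectrum ([F], Chapter 1). The ideal $\mathcal B_1$ is nilpotent and $\mathcal B/\mathcal B_1=\mathcal O_{Y_0}$. So the stalks of $\mathcal B$ are local rings on $Y_0$ and zero elsewhere. Hence $\nu$ is a homeomorphism onto $Y_0$. Thus $Y\cong Y'$ is a complex space with reduction $Y_0$. $\square$

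*Proof of the Complexification Theorem.* We verify the universal property for the space $X^c$ of the Proposition. Let $\phi\colon X\to X'$ be a $K$-equivariant holomorphic map to a holomorphic $G$-space.

The map $(g,x)\mapsto g^{-1}\phi(x)$ is $K$-invariant and holomorphic on $G\times\operatorname{red}(X)$. By the Fiber Lemma it equals $\phi^c\circ q$ for some map $\phi^c\colon Z\to X'$. This map is $G$-equivariant, extends $\phi$, and is continuous because $q$ is open.

Let $V\subset X'$ be open and put $W=(\phi^c)^{-1}(V)$, so that $\phi^{-1}(gV)=X\cap gW$. For $f\in\mathcal O_{X'}(V)$ set

$$\big((\phi^c)^*f\big)(g):=\phi^*(g\cdot f)\in\mathcal O_X(X\cap gW).$$

This family is holomorphic because $X'$ is a holomorphic $G$-space. It satisfies (2) because $\phi$ is $K$-equivariant. So it lies in $\mathcal O^c(W)$. The resulting map $(\phi^c)^*$ is a $G$-equivariant homomorphism of sheaves of algebras, and evaluation at $g=e$ gives back $\phi^*$. Thus $\phi^c\colon X^c\to X'$ is a $G$-equivariant holomorphic extension of $\phi$. It is unique because $X^c=G\cdot X$.

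Applied to $\operatorname{red}(X)$, with the same $Z$, the construction yields a reduced space with reduction $Z$. Hence $\operatorname{red}(X)^c=Z=\operatorname{red}(X^c)$.

The extension $\pi^c$ has reduction $\pi_Z$, so it is a Stein map by (B). Let $Q\subset X/\!/K$ be open, and put $U=\pi^{-1}(Q)$ and $W=\pi_Z^{-1}(Q)$. Then $q^{-1}(W)=G\times U$. A $K$-invariant element of $\mathcal O^c(W)$ is therefore a holomorphic map $\sigma\colon G\to\mathcal O_X(U)$ with $\sigma(kg)=k\cdot\sigma(g)$ and $\sigma(gk)=\sigma(g)$. It is constant on $K$, hence on $G$ by (C). Consequently

$$\mathcal O^c(W)^K=\mathcal O^c(W)^G=\mathcal O_X(U)^K=\mathcal O_{X/\!/K}(Q).\qquad\square$$

*Proof of the Extension Theorem.* Existence is the Proposition. For uniqueness, let $\mathcal T$ be any holomorphic coherent $G$-sheaf on $X^c$, and let $\alpha\colon\mathcal T|X\to\mathcal S$ be a homomorphism of $K$-sheaves. For $t\in\mathcal T(W)$ set

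$$\alpha^c(t)(g):=\alpha\big((g\cdot t)|X\cap gW\big).$$

This family is holomorphic because $\mathcal T$ is holomorphic. It satisfies (2) because $\alpha$ is $K$-equivariant. We obtain an $\mathcal O^c$-linear $G$-equivariant map $\alpha^c\colon\mathcal T\to\mathcal S^c$ with $\alpha^c|X=\alpha$. Since $X^c=G\cdot X$, it is the only such map, and it is an isomorphism if $\alpha$ is one.

Thus every extension of $\mathcal S$ is isomorphic to $\mathcal S^c$. The bijection $\alpha\mapsto\alpha^c$ then shows that restriction is fully faithful, and hence an equivalence. $\square$
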